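\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ssu}{\sigma_{su}}

\begin{document}

\title[Structural Stability without Invertibility]
      {Structural Stability of Linear Operators\\ without Invertibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hartman's theorem and its recent extensions to nonhyperbolic operators assume
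that the operator is invertible. We determine all structurally stable
operators on a complex Hilbert space, invertible or not. An operator $T$ is
structurally stable if and only if either $T$ is bounded below and
$\lambda I-T$ is onto for $|\lambda|=1$, or $\lambda I-T$ is onto for
$|\lambda|\leq 1$. This alternative is necessary on every complex Banach
space, and it implies strong structural stability whenever the corresponding
eigenspaces are complemented. The range of $T$ need not be complemented.
In particular, a hyperbolic operator on any complex Banach space is
structurally stable exactly when it is bounded below. We also find all
structurally stable unilateral weighted shifts. Finally, we prove that
hyperbolicity is equivalent to structural stability relative to $GL(X)$ if
the conjugacies and their inverses are required to be close to the identity
on the unit ball.
\end{abstract}

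\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Let $X$ be a complex Banach space. Call a map $\varphi:X\to X$
{\em $\eps$-small} if its supremum norm $\|\varphi\|_\infty$ and its Lipschitz
constant $\Lip(\varphi)$ are both at most $\eps$. A bounded linear operator
$T$ on $X$ is {\em structurally stable} if there is $\eps>0$ such that, for
each $\eps$-small $\varphi$, some homeomorphism $h$ of $X$ satisfies
$$
h\circ T=(T+\varphi)\circ h.
$$
It is {\em strongly structurally stable} if, given $\gamma>0$, we can also
have $\|h-I\|_\infty\leq\gamma$ by taking $\eps$ small enough. These are the
usual definitions \cite{BM,Pugh,Robbin}, except that $T$ is not assumed to be
invertible.

\smallskip
Much is known in the invertible case. Hartman \cite{Hartman}, Palis
\cite{Palis} and Pugh \cite{Pugh} proved that hyperbolicity implies strong
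structural stability. Bernardes and Messaoudi \cite{BM} found structurally
stable bilateral weighted shifts that are not hyperbolic, and asked how
stability is related to shadowing. They later proved the stability of all
generalized hyperbolic operators \cite{BM2}, and Bayart \cite{Bayart}
characterized the strongly structurally stable invertible weighted shifts.
The result closest to ours is due to Messaoudi, Tofanin Neto, Saavedra and
Tsokanos \cite{MTST}. They show that a strongly structurally stable invertible
operator has the shadowing property, and that the converse holds if the
eigenspaces of unimodular eigenvalues are complemented. Shadowing, in turn, is
governed by the {\em surjective spectrum}
$$
\ssu(T)=\{\lambda\in\C:\lambda I-T\text{ is not onto}\}.
$$
By a theorem of Dragi\v{c}evi\'c and Pituk \cite{DP}, shadowing (positive
shadowing, for noninvertible $T$) holds exactly when $\ssu(T)$ misses the unit
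circle $\T$.

\smallskip
Many basic examples of linear dynamics, starting with the unilateral shifts,
are not invertible. For such operators neither hyperbolicity nor shadowing
implies stability, as the zero operator already shows. Versions of Hartman's
theorem for noninvertible maps have accordingly been sought with weaker
conclusions, such as partial linearization \cite{AG}; see also \cite{Quandt}.
Our goal is to decide when the full conclusion holds. The answer involves two
conditions, where $\D$ is the open unit disc:
\begin{itemize}
\item [(A)] $T$ is bounded below and $\ssu(T)\cap\T=\emptyset$.
\item [(B)] $\ssu(T)\cap\ov\D=\emptyset$.
\end{itemize}
The main result, proved in Section~\ref{Main}, is the following:
{\it Every structurally stable operator on a complex Banach space satisfies
{\rm (A)} or {\rm (B)}. Conversely, $T$ is strongly structurally stable if it
satisfies {\rm (A)} and $\ker(\lambda I-T)$ is complemented for
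$\lambda\in\T$, or if it satisfies {\rm (B)} and $\ker(\lambda I-T)$ is
complemented for $\lambda\in\ov\D$.}

\smallskip
We do not remove the hypothesis on the eigenspaces, which is of the same kind
as the one in \cite{MTST}. It is automatic on Hilbert spaces, and in case (A)
it is automatic for hyperbolic operators. This yields two complete
characterizations:
{\it \begin{itemize}
\item [\rm (a)] An operator on a complex Hilbert space is structurally stable
if and only if it satisfies {\rm (A)} or {\rm (B)}.
\item [\rm (b)] A hyperbolic operator on any complex Banach space is
structurally stable if and only if it is bounded below.
\end{itemize}}
\noindent Assertion (b) gives the exact scope of Hartman's theorem. Both
conditions produce noninvertible examples, which cannot exist in finite
dimensions. If $B$ and $F$ are the backward and forward shifts on
$\ell_2(\N)$, then $2B$ and $F/2$ are structurally stable, while $B/2$ and
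$2F$ are not. Section~\ref{Shifts} treats all unilateral weighted shifts.

\smallskip
The alternative has a counterpart on compact manifolds. Expanding maps are
structurally stable \cite{Shub}, and Ma\~n\'e and Pugh \cite{MP} and Przytycki
\cite{Prz} showed that an Anosov endomorphism which is neither invertible nor
expanding is not. Condition (B) plays the role of expansion, although an
operator satisfying (B) can have a large kernel and be chaotic.

\smallskip
Two points carry most of the proof. For the necessity, we must distinguish $T$
from its perturbations with no control on the conjugacy. We use a symmetry in
the way orbits of a linear map merge, and break it by a perturbation which
pushes in one direction only. For the sufficiency of (A), the range of $T$ may
be uncomplemented, so there is no linear left inverse to put in the classical
fixed point argument. We instead build the conjugacy as an infinite
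composition of homeomorphisms supported near the range.

\smallskip
Bernardes and Messaoudi \cite{BM} also asked whether stability under small
{\em linear} perturbations characterizes hyperbolicity. In the Appendix we
answer a strong form of that question: {\it An invertible operator on a
complex Banach space is hyperbolic if and only if all nearby operators are
conjugate to it by homeomorphisms which, together with their inverses, are
uniformly close to the identity on the unit ball.} The question with
unrestricted conjugacies is not addressed here.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries}

We write $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$. Banach spaces are complex
unless stated otherwise, $B_X$ is the closed unit ball of $X$, and
{\em operator} means bounded linear map. The group of invertible operators on
$X$ is $GL(X)$. An operator $T$ is {\em hyperbolic} if its spectrum
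$\sigma(T)$ misses $\T$, and {\em bounded below} if
$\inf_{\|x\|=1}\|Tx\|>0$. For $u\in X$ and $\xi\in X^*$, the operator
$x\mapsto\xi(x)u$ is denoted by $u\otimes\xi$. The radial retraction
$R(x)=x/\max\{1,\|x\|\}$ onto $B_X$ satisfies $\Lip(R)\leq 2$.

\smallskip
We use five known facts. The first two can be found in \cite{Muller}.
\begin{itemize}
\item [(F1)] The surjective operators on $X$ form an open set, and $GL(X)$ is
relatively open and closed in this set.
\item [(F2)] $\lambda\in\ssu(T)$ if and only if
$\inf\{\|\xi\circ T-\lambda\xi\|:\xi\in X^*,\ \|\xi\|=1\}=0$. If $\lambda$ is
a boundary point of $\sigma(T)$, then $\lambda I-T$ is neither onto nor
bounded below.
\item [(F3)] (Makai and Zem\'anek \cite{MZ}) Put
$m(T)=\sup\{c\geq0:T(B_X)\supset cB_X\}$. Then
$\dist(0,\ssu(T))=\lim_{n\to\infty}m(T^n)^{1/n}$.
\item [(F4)] (Allan \cite{Allan}) If $\lambda I-T$ is right invertible for
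every $\lambda$ in a connected open set $\Omega\subset\C$, then the right
inverse can be chosen holomorphic on $\Omega$.
\item [(F5)] (Bartle and Graves \cite{BG}) A surjective operator between
Banach spaces has a continuous, positively homogeneous right inverse.
\end{itemize}
Recall that an operator is right invertible exactly when it is onto and has
complemented kernel, and that this is an open condition.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Structural stability and the surjective spectrum}\label{Main}

We start with the necessary conditions.

\begin{theorem}\label{Necessity}
Every structurally stable operator $T$ on a Banach space $X$ satisfies
{\rm (A)} or {\rm (B)}.
\end{theorem}

Two lemmas supply the perturbations used in the proof.

\begin{lemma}\label{Localize}
If $T$ is structurally stable, there is $\eps_0>0$ with the following
property. Whenever $f:X\to X$ satisfies $f(0)=0$ and $\Lip(f-T)\leq\eps_0$,
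there are a continuous map $g:X\to X$ and a homeomorphism $h$ of $X$ such that
$$
g=f\text{ on }B_X,\qquad h\circ g=T\circ h,\qquad h(0)=0.
$$
\end{lemma}

\begin{proof}
Let $\eps$ be given by structural stability and put $\eps_0=\eps/2$. The map
$(f-T)\circ R$ is $\eps$-small, so $g=T+(f-T)\circ R$ satisfies
$h\circ g=T\circ h$ for some homeomorphism $h$. Since $T$ fixes $h(0)$, we may
replace $h$ by $h-h(0)$.
\end{proof}

\begin{lemma}\label{Split}
Let $\lambda\in\ssu(T)$, let $\Lambda\subset\C\setminus\ssu(T)$ be compact and
let $\mu\in\Lambda$. There are $\xi\in X^*$, $e\in X$ with $\xi(e)=1$, and an
operator $S_0$ on $X_0=\ker\xi$ such that $\ssu(S_0)\cap\Lambda=\emptyset$ and
the operator
$$
S(v+we)=S_0v+\mu we\qquad(v\in X_0,\ w\in\C)
$$
satisfies $\|S-T\|\leq3|\lambda-\mu|$. If $T$ is onto and not injective, then
$S_0$ can be chosen not injective.
\end{lemma}

\begin{proof}
By (F2), there is $\xi$ of norm one with $\|\xi\circ T-\lambda\xi\|$ as small
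as we wish. Choose $u$ with $\xi(u)=1$ and $\|u\|\leq2$, and put
$T_1=T+u\otimes(\lambda\xi-\xi\circ T)$. Then $\xi\circ T_1=\lambda\xi$. By
(F1) and compactness, we may assume that $\|T_1-T\|\leq|\lambda-\mu|$ and that
$zI-T_1$ is onto for all $z\in\Lambda$. Let $S_0=T_1|_{X_0}$. If
$z\in\Lambda$ and $(zI-T_1)x\in X_0$, then $(z-\lambda)\xi(x)=0$, so
$x\in X_0$. Hence $zI-S_0$ maps $X_0$ onto itself.

Put $S=T_1+(\mu-\lambda)\,u\otimes\xi$. Then $\|S-T\|\leq3|\lambda-\mu|$,
$S=S_0$ on $X_0$, and $\xi\circ S=\mu\xi$. The vector $(\mu I-S)u$ lies in
$X_0$, so it equals $(\mu I-S)v$ for some $v\in X_0$. We take $e=u-v$.

If $T$ is onto and not injective, then $\lambda\neq0$, and by (F1) we may
assume that $T_1$ is not injective. Since $\ker T_1\subset X_0$, neither is
$S_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Necessity}]
Let $\eps_0$ be as in Lemma~\ref{Localize}. In each step we define a map $f$
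with $f(0)=0$ and $\Lip(f-T)\leq\eps_0$, and $g,h$ denote the maps which that
lemma associates with $f$. Put
$$
K=\{0\}\cup\{1/n:n\in\N\}\quad\text{and}\quad p(t)=\dist(t,K)\ \ (t\geq0).
$$
We read $w/|w|$ as $0$ when $w=0$.

\smallskip
\noindent{\it Step 1: $T$ is onto or bounded below.}
Suppose it is neither, and let $\delta=\eps_0/7$. There are $k\in X$ and
$\xi\in X^*$ of norm one with $\|Tk\|<\delta$ and $\|\xi\circ T\|<\delta$.
Choose $\eta\in X^*$ with $\eta(k)=\|\eta\|=1$, and $u\in X$ with $\xi(u)=1$
and $\|u\|\leq2$. The operator
$$
S=(I-u\otimes\xi)\,T\,(I-k\otimes\eta)
$$
satisfies $\|S-T\|\leq5\delta$, $Sk=0$ and $\xi\circ S=0$. Define
$f(x)=Sx+\delta\,p(|\eta(x)|)\,u$.

The set $Z=g^{-1}(0)$ contains $0$ and all the points $k/n$. Applying $\xi$ to
$f(x)=0$ shows that $|\eta|$ takes values in $K$ on $Z\cap B_X$. Thus $\eta$
vanishes on every connected subset of $Z\cap B_X$ containing $0$, and $Z$ is
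not locally connected at $0$. This is absurd, because $h(Z)=\ker T$.

\smallskip
\noindent{\it Step 2: $\ssu(T)\cap\T=\emptyset$.}
For every sufficiently small $c\in X$, the map $x\mapsto Tx+c$ is conjugate to
$T$, so it has a fixed point. Hence $I-T$ is onto. Suppose that $\ssu(T)$
meets $\T$. Then the nonempty relatively open set $\T\setminus\ssu(T)$ has a
boundary point $\lambda\in\ssu(T)$, and it contains a root of unity $\mu$ with
$|\lambda-\mu|\leq\eps_0/6$. Say $\mu^N=1$. Apply Lemma~\ref{Split} with
$\Lambda=\{\mu\}$ and define, for a small $\delta>0$,
$$
f(v+we)=S_0v+\mu\Big(w+\delta\,p(|w|)\frac{w}{|w|}\Big)e
\qquad(v\in X_0,\ w\in\C).
$$
(A radial push along an approximate eigenfunctional is also used in
\cite{MTST}.) We have $|\xi(f(x))|=|\xi(x)|+\delta\,p(|\xi(x)|)$. Hence
$|\xi(x)|\in K$ for every periodic point $x$ of $f$, and so for every fixed
point $x$ of $g^N$ close to $0$. On the other hand, $g^N$ fixes $e/n$ for all
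large $n$. As before, the fixed point set of $g^N$ is not locally connected at
$0$. But $h$ maps this set onto $\ker(T^N-I)$, a contradiction.

\smallskip
\noindent{\it Step 3: if $T$ is onto and not injective, then {\rm (B)} holds.}
Otherwise, a point $\lambda\in\ssu(T)$ of least modulus satisfies
$0<|\lambda|<1$, by Step~2. Choose $\mu\in\C$ and $\rho>0$ with
$$
0<|\mu|<\rho<|\lambda|\quad\text{and}\quad|\lambda-\mu|\leq\eps_0/6,
$$
and apply Lemma~\ref{Split} with $\Lambda=\rho\ov\D$. Let $k_0\in\ker S_0$
have norm one. By (F3), $S_0^N(B_{X_0})\supset\rho^NB_{X_0}$ for some $N$.
Taking successive preimages of $k_0$ under $S_0^N$ and filling in the
intermediate iterates, we get $k_j\in X_0$ and a constant $C$ with
\begin{equation}\label{chain}
S_0k_{j+1}=k_j\quad\text{and}\quad\|k_j\|\leq C\rho^{-j}\qquad(j\in\N_0).
\end{equation}
For a small $\delta>0$, define
$$
f(v+we)=S_0v+\mu\Big(w+\delta\min\{|w|,\|v\|\}\frac{w}{|w|}\Big)e.
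$$
The expression multiplied by $\delta$ is the point nearest to $w$ in the closed
disc of radius $\|v\|$, so it is a Lipschitz function of $(v,w)$. Write
$f^n(v+we)=S_0^nv+w_ne$ and $\omega_n=|\mu|^{-n}|w_n|$. Then
\begin{equation}\label{omega}
\omega_{n+1}=\omega_n+\delta\min\big\{\omega_n,\,|\mu|^{-n}\|S_0^nv\|\big\}.
\end{equation}
In particular, $(\omega_n)$ is nondecreasing. If $w>0$, then
$w_n=\mu^n\omega_n$.

Choose $\gamma>0$ with $h^{-1}(3\gamma B_X)\subset B_X$, and then
$\gamma'\in(0,1]$ with $h(\gamma'B_X)\subset\gamma B_X$. Put
$b=\gamma'/(2\|e\|)$ and $a=b/(1+\delta)$.

We first find points near $ae$ whose orbits merge with the orbit of $be$. Fix
$j$, and consider the initial point $t|\mu|^jk_j+ae$, where $0\leq t\leq b$.
The number $\omega_{j+1}$ depends continuously on $t$ and equals $a$ for
$t=0$. For $t=b$, formula (\ref{omega}) gives
$\omega_{j+1}=\omega_j+\delta\min\{\omega_j,b\}\geq(1+\delta)a=b$. So
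$\omega_{j+1}=b$ for some $t$. Let $x_j$ be the corresponding point. As
$S_0^{j+1}k_j=0$,
\begin{equation}\label{merge}
f^{j+1}(x_j)=\mu^{j+1}be=f^{j+1}(be).
\end{equation}
Along the whole orbit of $x_j$ we have $|w_n|\leq b$, and by (\ref{chain}) the
$X_0$-component has norm at most $bC(|\mu|/\rho)^j$. Hence $x_j\to ae$, and
for large $j$ the $f$-orbits of $x_j$, $ae$ and $be$ lie in $\gamma'B_X$. In
particular, they are $g$-orbits.

The linearity of $T$ now lets us exchange the roles of $a$ and $b$. Put
$$
y_j=h(be)+h(ae)-h(x_j)\quad\text{and}\quad z_j=h^{-1}(y_j).
$$
Then $z_j\to be$. For large $j$, the $T$-orbit of $y_j$ lies in $3\gamma B_X$.
So the $g$-orbit of $z_j$ lies in $B_X$ and is an $f$-orbit. By (\ref{merge}),
$T^{j+1}y_j=T^{j+1}h(ae)$, that is, $f^{j+1}(z_j)=\mu^{j+1}ae$. Since the
sequence $(\omega_n)$ of $z_j$ is nondecreasing, $|\xi(z_j)|\leq a$. This
contradicts $\xi(z_j)\to b>a$.

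\smallskip
If $T$ is bounded below, Step~2 gives (A). If not, then $T$ is onto by Step~1
and is therefore not injective, so Step~3 gives (B).
\end{proof}

We turn to the converse. For invertible operators it is contained in
\cite[Theorem~3.5]{MTST}.

\begin{theorem}\label{Sufficiency}
Let $T$ be an operator on a Banach space $X$. Assume one of the following:
\begin{itemize}
\item [\rm (a)] $T$ satisfies {\rm (A)} and $\ker(\lambda I-T)$ is
complemented for all $\lambda\in\T$.
\item [\rm (b)] $T$ satisfies {\rm (B)} and $\ker(\lambda I-T)$ is
complemented for all $\lambda\in\ov\D$.
\end{itemize}
Then there are $\eps,C>0$ such that, for every $\eps$-small $\varphi$, some
homeomorphism $h$ of $X$ satisfies $h\circ T=(T+\varphi)\circ h$ and
$\|h-I\|_\infty\leq C\|\varphi\|_\infty$. In particular, $T$ is strongly
structurally stable.
\end{theorem}

The proof rests on three lemmas. By (F4), $\lambda I-T$ has a holomorphic
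right inverse on an annulus around $\T$, and in case (b) on a disc containing
$\ov\D$. As in \cite{DP,Pituk}, we expand it in a Laurent series
$\sum_{n\in\Z}A_n\lambda^{-n}$. Comparing coefficients gives
\begin{equation}\label{green}
A_1-TA_0=I\quad\text{and}\quad A_{n+1}=TA_n\ \text{ for }n\neq0.
\end{equation}
By Cauchy's estimates, we can fix $s\in(0,1)$ with
$$
\alpha=\sum_{n\in\Z}s^{-|n|}\|A_n\|<\infty.
$$
In case (b) there are no negative powers of $\lambda$, so $A_1=0$.

The first lemma is a one-sided version of the classical fixed point argument
\cite{Pugh,BM2,MTST}. It involves forward orbits only.

\begin{lemma}\label{Forward}
Let $\varphi$ be $\eps$-small, where $\eps\alpha\leq1/2$, and let
$g=T+\varphi$. Then
$$
H(x)=x-\sum_{m=0}^\infty A_{-m}\varphi(g^m(x))
$$
defines a homeomorphism of $X$ with
$\|H-I\|_\infty\leq\alpha\|\varphi\|_\infty$ and
$H\circ g=T\circ H+A_1\circ\varphi$. Moreover, for all $y,y'\in X$,
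\begin{equation}\label{inverse}
\min\{\|H^{-1}(y)-H^{-1}(y')\|,2\}
\leq2\sup_{n\geq0}s^n\min\{\|T^n(y-y')\|,2\}.
\end{equation}
In particular, $H^{-1}$ is uniformly continuous.
\end{lemma}

\begin{proof}
The series converges uniformly, which gives the continuity of $H$ and the
bound on $H-I$. The identity for $H\circ g$ follows from (\ref{green}). For an
arbitrary sequence $\mathbf x=(x_n)_{n\in\N_0}$ in $X$, put
$$
\Phi(\mathbf x)_n=x_n-\sum_{m=0}^\infty A_{n-m}\varphi(x_m)\qquad(n\in\N_0).
$$
Given a sequence $\mathbf y$, the equation
$\Phi(\mathbf y+\mathbf v)=\mathbf y$ reads
$v_n=\sum_mA_{n-m}\varphi(y_m+v_m)$. Every solution $\mathbf v$ is bounded,
and the right-hand side is a contraction on the space of bounded sequences.
So $\Phi$ is a bijection of $X^{\N_0}$. By (\ref{green}),
$$
\Phi(\mathbf x)_{n+1}-T\Phi(\mathbf x)_n=x_{n+1}-g(x_n).
$$
Thus $\Phi$ restricts to a bijection from the $g$-orbits onto the $T$-orbits.
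It sends the orbit of $x$ to the orbit of $H(x)$, so $H$ is bijective.

Let $y=H(x)$, $y'=H(x')$ and $d_n=\min\{\|g^n(x)-g^n(x')\|,2\}$. Since
$\varphi$ is $\eps$-small, $\|\varphi(g^m(x))-\varphi(g^m(x'))\|\leq\eps d_m$.
Hence
$$
d_n\leq\min\{\|T^n(y-y')\|,2\}+\eps\sum_{m=0}^\infty\|A_{n-m}\|\,d_m.
$$
After multiplication by $s^n$, the last term is at most
$\frac12\sup_ms^md_m$. Taking the supremum over $n$ yields (\ref{inverse}),
whose right-hand side tends to $0$ with $\|y-y'\|$.
\end{proof}

Lemma~\ref{Forward} already settles case (b). In case (a) we still have to
remove the term $A_1\circ\varphi$, and we now fix notation for that case. Put
$$
\|v\|_E=\sup_{n\geq0}s^{-n}\|T^nv\|\in[0,\infty]\quad\text{and}\quad
E=\{v\in X:\|v\|_E<\infty\}.
$$
Then $E$ is a Banach space and $\|v\|_E=\max\{\|v\|,s^{-1}\|Tv\|_E\}$. As $T$
is bounded below, there is $\kappa>0$ such that
\begin{equation}\label{TE}
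\kappa\|v\|_E\leq\|Tv\|_E\leq s\|v\|_E\qquad(v\in X).
\end{equation}
In particular, $Tv\in E$ if and only if $v\in E$. Since $T^nA_1=A_{n+1}$, the
operator $A_1$ maps $X$ into $E$ with norm at most $\alpha$.

Let $Y=X/T(X)$ and let $q:X\to Y$ be the quotient map. By (\ref{green}),
$X=E+T(X)$, so $q$ maps $E$ onto $Y$. Let $\beta:Y\to E$ be a right inverse
given by (F5). The map $\pi(z)=T^{-1}(z-\beta(qz))$ is continuous on $X$ and
$$
z=T\pi(z)+\beta(qz)\qquad(z\in X).
$$

Take $\eps$ so small that $L=2\eps\alpha$ satisfies $L\leq\kappa/2$ and
$s+L<1$. For an $\eps$-small $\varphi$, Lemma~\ref{Forward} gives
$$
f:=H\circ g\circ H^{-1}=T+\psi,\quad\text{where}\quad
\psi=A_1\circ\varphi\circ H^{-1}.
$$
The map $\psi:X\to E$ is uniformly continuous, and
$b:=\sup_x\|\psi(x)\|_E\leq\alpha\|\varphi\|_\infty$. By (\ref{inverse}),
\begin{equation}\label{psi}
\|\psi(x)-\psi(x')\|_E\leq L\|x-x'\|_E\qquad(x,x'\in X).
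\end{equation}

Let $\mathcal G$ be the group of homeomorphisms $k$ of $X$ such that $k-I$ is
a bounded continuous map from $X$ into $E$. For $k,k'\in\mathcal G$, put
$D(k,k')=\sup_x\|k(x)-k'(x)\|_E$. By an {\em isotopy} we mean a family
$(\theta_t)_{0\leq t\leq1}$ in $\mathcal G$ such that $\theta_0=I$, the map
$(t,x)\mapsto\theta_t(x)-x$ is continuous into $E$, and the map
$(t,x)\mapsto\theta_t^{-1}(x)$ is continuous into $X$.

The next lemma replaces a projection onto $T(X)$. Its proof integrates a
Whitney-type extension of a vector field. The estimate (\ref{rugose}), which
gives uniqueness of solutions, is modelled on Verdier's rugose vector fields
\cite{Verdier}.

\begin{lemma}\label{Isotopy}
There is an isotopy $(G_t)$ with $G_1\circ T=f$ and $D(G_t,I)\leq b$ for all
$t$.
\end{lemma}

\begin{proof}
Put $f_t=T+t\psi$. By (\ref{TE}) and (\ref{psi}), for all $x,x'\in X$,
\begin{equation}\label{lower}
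\|\psi(x)-\psi(x')\|_E\leq\tfrac{\kappa}{2}\|x-x'\|_E
\leq\|f_t(x)-f_t(x')\|_E.
\end{equation}
For $(t,z)\in[0,1]\times X$ and $v\in E$, let
$$
e(t,z,v)=z-f_t(\pi(z)+v)=\beta(qz)-Tv-t\psi(\pi(z)+v)\in E.
$$
If $z-f_t(x)\in E$, then $T(x-\pi(z))\in E$, so $x\in\pi(z)+E$. Therefore
$$
d(t,z):=\inf_{x\in X}\|z-f_t(x)\|_E=\inf_{v\in E}\|e(t,z,v)\|_E<\infty.
$$
The maps $e(\cdot,\cdot,v)$, $v\in E$, are equicontinuous, because $\psi$ is
bounded and uniformly continuous. So $d$ is continuous. If $d(t,z)=0$, then a
minimizing sequence of vectors $v$ is Cauchy in $E$ by (\ref{lower}). Hence
$d(t,z)=0$ if and only if $z=f_t(x)$ for some $x$, and this $x$ is unique by
(\ref{lower}).

We claim that there is a continuous map $V:[0,1]\times X\to E$, bounded by $b$
and locally Lipschitz on $\{d>0\}$, such that
\begin{equation}\label{rugose}
\|V(t,z)-\psi(x)\|_E\leq4\,\|z-f_t(x)\|_E\quad\text{for all }t,z,x.
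\end{equation}
On $\{d=0\}$ put $V(t,f_t(x))=\psi(x)$; there (\ref{rugose}) follows from
(\ref{lower}). If $d(t_0,z_0)>0$, choose $v_0$ with
$\|e(t_0,z_0,v_0)\|_E<2d(t_0,z_0)$ and put $u_0=\psi(\pi(z_0)+v_0)$. For all
$(t,z)$ near $(t_0,z_0)$,
$$
\|e(t,z,v_0)\|_E<2d(t,z)\quad\text{and}\quad
\|u_0-\psi(\pi(z)+v_0)\|_E<d(t,z).
$$
For these $(t,z)$ and all $x$, (\ref{lower}) gives
$$
\|u_0-\psi(x)\|_E\leq d(t,z)+\|f_t(\pi(z)+v_0)-f_t(x)\|_E
\leq3d(t,z)+\|z-f_t(x)\|_E.
$$
So the constant $u_0$ satisfies (\ref{rugose}) near $(t_0,z_0)$. We define $V$
on $\{d>0\}$ by gluing these constants with a locally finite, locally
Lipschitz partition of unity. By convexity, (\ref{rugose}) and the bound $b$
are preserved. Finally, if $d(t_0,z_0)=0$, choose $v_0$ with
$e(t_0,z_0,v_0)=0$. Then (\ref{rugose}) with $x=\pi(z)+v_0$ shows that $V$ is
continuous at $(t_0,z_0)$. This proves the claim.

Consider the equation $z'(t)=V(t,z(t))$ in $X$. For any solution and any
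$x\in X$, the curve $z(t)-f_t(x)$ has derivative $V(t,z(t))-\psi(x)$, which is
continuous into $E$. By (\ref{rugose}) and Gronwall's inequality,
\begin{equation}\label{gronwall}
\|z(t)-f_t(x)\|_E\leq\exp(4)\,\|z(t')-f_{t'}(x)\|_E
\end{equation}
for all $t,t'$ in the interval of definition. Hence $t\mapsto f_t(x)$ is the
only solution through $(t',f_{t'}(x))$. Along a solution through a point of
$\{d>0\}$, (\ref{gronwall}) keeps $d$ bounded away from $0$. So Picard's
theorem gives local existence and uniqueness there. As $V$ is bounded, such a
solution has limits at the ends of its interval, and $d>0$ at these limits.
Thus it extends to $[0,1]$.

Let $G(t,t',z)$ be the value at time $t$ of the solution through $(t',z)$.
Where $d(t',z)>0$, the map $G$ is continuous by the usual theorem on
dependence on initial data. If $e(t_0,z_0,v_0)=0$, then (\ref{gronwall}) gives
$$
\|G(t,t',z)-f_t(\pi(z)+v_0)\|_E\leq\exp(4)\,\|e(t',z,v_0)\|_E\to0
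\quad\text{as }(t',z)\to(t_0,z_0).
$$
So $G$ is continuous everywhere as a map into $X$. Hence $G_t=G(t,0,\cdot)$ is
a homeomorphism with inverse $G(0,t,\cdot)$. The formula
$G_t(z)-z=\int_0^tV(\tau,G_\tau(z))\,d\tau$ shows that $(G_t)$ is an isotopy
with $D(G_t,I)\leq b$. Finally, $G_1(Tx)=G_1(f_0(x))=f(x)$.
\end{proof}

The map $G_1$ need not be uniformly continuous. We compensate for this by
making each further correction in a very thin neighbourhood of $T(X)$.

\begin{lemma}\label{Iteration}
Let $s+L<\nu<1$. There is a homeomorphism $k$ of $X$ with
$k\circ T=f\circ k$ and $\|k-I\|_\infty\leq b/(1-\nu)$.
\end{lemma}

\begin{proof}
We may assume that $b>0$. We construct isotopies $(\theta_{n,t})_t$,
$n\in\N_0$, such that the maps defined by $k_0=I$ and
$k_{n+1}=k_n\circ\theta_{n,1}$ satisfy
\begin{equation}\label{induction}
k_{n+1}\circ T=f\circ k_n,\qquad D(\theta_{n,t},I)\leq b\nu^n,\qquad
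D(k_n\circ\theta_{n,t},k_n)\leq b\nu^n
\end{equation}
for all $n$ and $t$. For $n=0$ we take $\theta_{0,t}=G_t$.

Suppose that (\ref{induction}) holds for some $n$, and put
$\eta=(\nu-s-L)b\nu^n/2$. The function
$(x,v)\mapsto\|k_{n+1}(Tx+v)-k_{n+1}(Tx)\|_E$ is continuous on $X\times E$ and
vanishes on $X\times\{0\}$. Let $\delta(x)$ be the minimum of $\eta$ and half
the distance from $(x,0)$ to the closed set where this function is at least
$\eta$. Then $\delta:X\to(0,\eta]$ is continuous and
\begin{equation}\label{thin}
\|k_{n+1}(Tx+v)-f(k_n(x))\|_E\leq\eta\quad\text{whenever }\|v\|_E\leq\delta(x).
\end{equation}
The map
$$
J:X\times Y\to X,\qquad J(x,y)=Tx+\delta(x)\beta(y),
$$
is a homeomorphism. Indeed, $\beta$ is positively homogeneous, so the inverse
of $J$ is $z\mapsto(\pi(z),qz/\delta(\pi(z)))$. Put
$\chi(y)=\max\{0,1-\|\beta(y)\|_E\}$ and define
$$
\theta_{n+1,t}(J(x,y))=J\big(\theta_{n,t\chi(y)}(x),y\big).
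$$
The inverse is given by the same formula with $\theta_{n,t\chi(y)}^{-1}$.
Write $z=J(x,y)$, $x'=\theta_{n,t\chi(y)}(x)$ and $z'=J(x',y)$. Then
$$
z'-z=T(x'-x)+(\delta(x')-\delta(x))\beta(y),
$$
which depends continuously on $(t,z)$ as an element of $E$. If
$\|\beta(y)\|_E\geq1$, then $z'=z$. Otherwise
$\|z'-z\|_E\leq sb\nu^n+\eta\leq b\nu^{n+1}$, and (\ref{thin}), (\ref{TE}) and
(\ref{psi}) give
\begin{align*}
\|k_{n+1}(z')-k_{n+1}(z)\|_E&\leq2\eta+\|f(k_n(x'))-f(k_n(x))\|_E\\
&\leq2\eta+(s+L)b\nu^n=b\nu^{n+1}.
\end{align*}
So $(\theta_{n+1,t})_t$ is an isotopy satisfying both estimates in
(\ref{induction}). Taking $y=0$, we get
$\theta_{n+1,1}\circ T=T\circ\theta_{n,1}$. Hence
$$
k_{n+2}\circ T=k_{n+1}\circ T\circ\theta_{n,1}
=f\circ k_n\circ\theta_{n,1}=f\circ k_{n+1},
$$
which completes the induction.

By (\ref{induction}), $D(k_{n+1},k_n)\leq b\nu^n$ and
$D(k_{n+1}^{-1},k_n^{-1})=D(\theta_{n,1},I)\leq b\nu^n$. Thus both $(k_n)$ and
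$(k_n^{-1})$ converge uniformly on $X$. Their limits are continuous and
inverse to each other, and $k=\lim k_n$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Sufficiency}]
In case (b) we have $A_1=0$, so we take $h=H^{-1}$ and $C=\alpha$. In case (a)
we take $h=H^{-1}\circ k$ and $C=\alpha+\alpha/(1-\nu)$.
\end{proof}

\begin{corollary}
For every operator $T$ on a Hilbert space, the following are equivalent:
\begin{itemize}
\item [\rm (i)] $T$ is structurally stable;
\item [\rm (ii)] $T$ is strongly structurally stable;
\item [\rm (iii)] $T$ satisfies {\rm (A)} or {\rm (B)}.
\end{itemize}
\end{corollary}

\begin{proof}
Every closed subspace is complemented, so Theorems \ref{Necessity} and
\ref{Sufficiency} apply.
\end{proof}

\begin{corollary}
A hyperbolic operator on any Banach space is structurally stable if and only
if it is bounded below, and then it is strongly structurally stable.
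\end{corollary}

\begin{proof}
A hyperbolic operator satisfying (B) is invertible, by (F1) and the
connectedness of $\ov\D$. So the necessity follows from
Theorem~\ref{Necessity}. The sufficiency follows from
Theorem~\ref{Sufficiency}(a), since $\ker(\lambda I-T)=\{0\}$ for
$\lambda\in\T$.
\end{proof}

\begin{remark}
{\bf (a)} Theorem~\ref{Sufficiency} also holds on real Banach spaces, with the
hypotheses imposed on the complexification of $T$. The real parts of the
operators $A_n$ satisfy (\ref{green}), and the rest of the proof does not use
complex scalars.\\
{\bf (b)} We obtain a Grobman--Hartman theorem for noninvertible maps. Let $P$
be a $C^1$ map defined near $0$, with $P(0)=0$, whose derivative $T$ at $0$
satisfies the hypotheses of Theorem~\ref{Sufficiency}. For small $r>0$, the
map $\varphi(x)=(P-T)(rR(x/r))$ is $\eps$-small and $T+\varphi=P$ on $rB_X$.
So $P$ is topologically conjugate to $T$ near $0$.
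\end{remark}

\begin{question}
Is every noninvertible operator satisfying (A) or (B) structurally stable,
even when its eigenspaces are not complemented?
\end{question}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Structurally stable unilateral weighted shifts}\label{Shifts}

\begin{theorem}
Let $X=\ell_p(\N)$ $(1\leq p<\infty)$ or $X=c_0(\N)$. For a bounded sequence
$w=(w_n)_{n\in\N}$ in $\C\setminus\{0\}$, put
$$
B_w(x_1,x_2,\ldots)=(w_2x_2,w_3x_3,\ldots),\qquad
F_w(x_1,x_2,\ldots)=(0,w_1x_1,w_2x_2,\ldots).
$$
\begin{itemize}
\item [\rm (a)] $B_w$ is structurally stable if and only if
$\displaystyle\lim_{n\to\infty}\inf_{k\in\N}|w_{k+1}\cdots w_{k+n}|^{1/n}>1$.
\item [\rm (b)] $F_w$ is structurally stable if and only if
$$
\inf_{n\in\N}|w_n|>0\quad\text{and}\quad
\lim_{n\to\infty}\sup_{k\in\N}|w_k\cdots w_{k+n-1}|^{1/n}<1.
$$
\end{itemize}
In both cases structural stability implies strong structural stability.
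\end{theorem}

\begin{proof}
The eigenspaces of $B_w$ have dimension at most one, and $F_w$ has no
eigenvalues. So, for these operators, each form of stability is equivalent to
``(A) or (B)''.

Since $B_w$ is not injective, only (B) can hold for it. We have
$m(B_w^n)=\inf_k|w_{k+1}\cdots w_{k+n}|$, and (F3) gives (a).

Since $F_w$ is not onto, only (A) can hold for it. It is bounded below exactly
when $\inf_n|w_n|>0$. As it has no eigenvalues, $\ssu(F_w)=\sigma(F_w)$. This
spectrum is well known to be the closed disc centred at $0$ whose radius is
the limit in (b).
\end{proof}

\begin{remark}
The backward shifts with the positive shadowing property form two families
\cite{BM}: the hyperbolic ones, and those satisfying the condition in (a),
which are chaotic. Only the chaotic family is structurally stable. Note also
that structural stability is not preserved by direct sums or adjoints. The
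operators $2B$ and $I/2$ on $\ell_2(\N)$ are structurally stable, but
$2B\oplus I/2$ and $(2B)^*=2F$ satisfy neither (A) nor (B).
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section*{Appendix}

Call $T\in GL(X)$ {\em strongly structurally stable relative to $GL(X)$} if,
for every $\gamma>0$, each $S\in GL(X)$ sufficiently close to $T$ satisfies
$h\circ T=S\circ h$ for a homeomorphism $h$ of $X$ with
$$
\|h(x)-x\|\leq\gamma\quad\text{and}\quad\|h^{-1}(x)-x\|\leq\gamma
\qquad(x\in B_X).
$$
Conjugating $h$ by dilations shows that $B_X$ can be replaced by any ball
centred at $0$. So the notion is unchanged by passing to an equivalent norm.

\begin{theorem}
An operator $T\in GL(X)$ is strongly structurally stable relative to $GL(X)$
if and only if it is hyperbolic.
\end{theorem}

\begin{proof}
Assume that $T$ has this stability property. For an operator $S$, let $W(S)$
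be the subspace $\{x:S^nx\to0\}$, and let $M=\ov{W(T)}$. Take $h$ as in the
definition, with $\gamma=1/8$. Since $S$ fixes $h(0)$, the map $h-h(0)$ sends
$W(T)$ into $W(S)$. Likewise, $h^{-1}-h^{-1}(0)$ sends $W(S)$ into $W(T)$.
Hence, for all $S$ close to $T$,
\begin{equation}\label{gap}
\dist(x,M)\leq\tfrac14\ \text{ on }W(S)\cap B_X,\qquad
\dist(x,W(S))\leq\tfrac14\ \text{ on }M\cap B_X.
\end{equation}
As $T(M)=M$, the operator $T$ induces an invertible operator $\widetilde T$ on
$X/M$.

Suppose that $\sigma(\widetilde T)$ meets $\ov\D$. Then so does its boundary.
By (F2), for each $\delta>0$ there are $\mu\in\D$, $x\in X$ and $y\in W(T)$
with $\dist(x,M)=1$, $\|x\|\leq2$ and $\|\mu x+y-Tx\|<\delta$. Choose
$\eta\in X^*$ vanishing on $M$ with $\eta(x)=\|\eta\|=1$, and put
$S=T+(\mu x+y-Tx)\otimes\eta$. Then $\|S-T\|<\delta$ and
$$
S^nx=\mu^nx+\sum_{j=0}^{n-1}\mu^{n-1-j}T^jy\to0.
$$
For small $\delta$, the vector $x/2$ violates (\ref{gap}). So
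$\sigma(\widetilde T)\cap\ov\D=\emptyset$, and in particular
$W(\widetilde T)=\{0\}$.

Suppose next that $T|_M$ has spectral radius at least $1$. Apply (F2) at a
spectral value of largest modulus. For each $\delta>0$, there are $\mu$ with
$|\mu|>1$ and $\xi\in M^*$ of norm one with $\|\mu\xi-\xi\circ T|_M\|<\delta$.
Extend $\mu\xi-\xi\circ T|_M$ to $\zeta\in X^*$ with $\|\zeta\|<\delta$.
Choose $u\in M$ with $\xi(u)=1$ and $\|u\|\leq2$, and put
$S=T+u\otimes\zeta$. Then $S$ also induces $\widetilde T$ on $X/M$, so
$W(S)\subset M$. On $M$ we have $\xi\circ S=\mu\xi$, so $W(S)\subset\ker\xi$.
For small $\delta$, the vector $u/2$ violates (\ref{gap}). Hence
$\sigma(T|_M)\subset\D$. Since
$\sigma(T)\subset\sigma(T|_M)\cup\sigma(\widetilde T)$, the operator $T$ is
hyperbolic.

The converse follows the classical argument in the appendix of \cite{BM}. Let
$T$ be hyperbolic and let $S$ be close to $T$. Let $P$ and $P_S$ be their
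spectral projections for $\D$. The operator $U=P_SP+(I-P_S)(I-P)$ tends to $I$
as $S\to T$, and $U^{-1}SU$ commutes with $P$. So we may assume that $S$
preserves the hyperbolic splitting of $T$ and treat each summand separately.
Passing to inverses on the unstable summand and renorming, we may assume that
$\|T\|<1$.

For $S$ close to $T$, the map $g=T+(S-T)\circ R$ is a homeomorphism and a
contraction, and it equals $S$ on $B_X$. The point $k(x)=S^{-n}g^n(x)$ does
not depend on $n$ once $\|g^n(x)\|<1$. This defines a homeomorphism $k$, with
inverse $y\mapsto g^{-n}(S^ny)$ for large $n$, such that $k\circ g=S\circ k$
and $k=I$ on $B_X$. By Theorem~\ref{Sufficiency}, there is a homeomorphism
$h_0$ with $h_0\circ T=g\circ h_0$ and $\|h_0-I\|_\infty\leq C\|S-T\|$. Then
$h=k\circ h_0$ satisfies $h\circ T=S\circ h$. If $C\|S-T\|\leq1/2$, we have
$h=h_0$ and $h^{-1}=h_0^{-1}$ on $\frac12B_X$, as required.
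\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{99}

\bibitem{Allan} G. R. Allan, {\it Holomorphic vector-valued functions on a
domain of holomorphy}, J. London Math. Soc. {\bf 42} (1967), 509--513.

\bibitem{AG} B. Aulbach and B. M. Garay, {\it Partial linearization for
noninvertible mappings}, Z. Angew. Math. Phys. {\bf 45} (1994), 505--542.

\bibitem{BG} R. G. Bartle and L. M. Graves, {\it Mappings between function
spaces}, Trans. Amer. Math. Soc. {\bf 72} (1952), 400--413.

\bibitem{Bayart} F. Bayart, {\it Two problems on weighted shifts in linear
dynamics}, Proc. Amer. Math. Soc. {\bf 149} (2021), 5255--5266.

\bibitem{BM} N. C. Bernardes Jr. and A. Messaoudi, {\it Shadowing and
structural stability for operators}, Ergodic Theory Dynam. Systems {\bf 41}
(2021), 961--980; arXiv:1902.04386.

\bibitem{BM2} N. C. Bernardes Jr. and A. Messaoudi, {\it A generalized
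Grobman--Hartman theorem}, Proc. Amer. Math. Soc. {\bf 148} (2020),
4351--4360.

\bibitem{DP} D. Dragi\v{c}evi\'c and M. Pituk, {\it Duality between shadowing
and uniform expansivity in linear dynamics}, preprint (2026).

\bibitem{Hartman} P. Hartman, {\it A lemma in the theory of structural
stability of differential equations}, Proc. Amer. Math. Soc. {\bf 11} (1960),
610--620.

\bibitem{MZ} E. Makai Jr. and J. Zem\'anek, {\it The surjectivity radius,
packing numbers and boundedness below of linear operators}, Integral Equations
Operator Theory {\bf 6} (1983), 372--384.

\bibitem{MP} R. Ma\~n\'e and C. Pugh, {\it Stability of endomorphisms},
Dynamical Systems -- Warwick 1974, Lecture Notes in Math. {\bf 468}, Springer,
1975, 175--184.

\bibitem{MTST} A. Messaoudi, J. Tofanin Neto, M. Saavedra and I. Tsokanos,
{\it On generalized hyperbolicity, stability, and shadowing for linear
operators}, arXiv:2608.17021.

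\bibitem{Muller} V. M\"uller, {\it Spectral Theory of Linear Operators and
Spectral Systems in Banach Algebras}, 2nd ed., Birkh\"auser, 2007.

\bibitem{Palis} J. Palis, {\it On the local structure of hyperbolic points in
Banach spaces}, An. Acad. Brasil. Ci. {\bf 40} (1968), 263--266.

\bibitem{Pituk} M. Pituk, {\it Resolving the generalized hyperbolicity
conjecture for shadowing}, arXiv:2608.19499.

\bibitem{Prz} F. Przytycki, {\it Anosov endomorphisms}, Studia Math. {\bf 58}
(1976), 249--285.

\bibitem{Pugh} C. Pugh, {\it On a theorem of P. Hartman}, Amer. J. Math.
{\bf 91} (1969), 363--367.

\bibitem{Quandt} J. Quandt, {\it On the Hartman--Grobman theorem for maps},
J. Differential Equations {\bf 64} (1986), 154--164.

\bibitem{Robbin} J. W. Robbin, {\it Topological conjugacy and structural
stability for discrete dynamical systems}, Bull. Amer. Math. Soc. {\bf 78}
(1972), 923--952.

\bibitem{Shub} M. Shub, {\it Endomorphisms of compact differentiable
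manifolds}, Amer. J. Math. {\bf 91} (1969), 175--199.

\bibitem{Verdier} J.-L. Verdier, {\it Stratifications de Whitney et
th\'eor\`eme de Bertini--Sard}, Invent. Math. {\bf 36} (1976), 295--312.

\end{thebibliography}

\end{document}
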